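\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sgn}{sgn}

\title[Card guessing under valley weights by insertion]{Optimal card guessing under valley weights by a single insertion: A short proof of Luo's shelf-shuffling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A player guesses the cards of a shuffled deck in turn and is shown each card after guessing it. Luo proved that if the probability of a deck order is a nonincreasing function of its number of valleys, then the nearest unseen card in the direction of the last step is always a most likely next card. This settled a conjecture of Diaconis, Fulman, and Holmes on shelf shuffling. We give a shorter proof of the full theorem. The cards that follow the next one are replaced by half-integers that do not depend on what the next card is. Every candidate is then inserted into the same sequence. No insertion lowers the number of valleys, and inserting the recommended card adds none.
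\end{abstract}
\maketitle

\section{Introduction}
In card guessing with complete feedback, the cards of a shuffled deck are turned over one at a time, and the player tries to name each card before it appears. The aim is to make the expected number of successes as large as possible~\cite{DG}. Since the guesses have no effect on the deck, this amounts to finding a most likely next card after every sequence of observations.

For a deck passed once through a shelf shuffler, Diaconis, Fulman, and Holmes~\cite[Section 5.1]{DFH} conjectured that it is best to start with the smallest card and then always name the nearest unseen card in the direction of the last step. Luo~\cite{Luo}, who calls this rule \emph{direction tracking}, proved the conjecture. He showed more generally that the rule is optimal whenever the probability of a deck order is a nonincreasing function of its number of valleys.

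We give a simpler proof of both results (Theorems~\ref{thm:shelf} and~\ref{thm:general}). Its key step is the relation
\[
 v(h,g,z)=v(h,z)\le v(h,c,z).
\]
Here $v$ counts valleys, $h$ lists the cards already seen, $g$ is the recommended card, $c$ is any unseen card, and $z$ is a sequence of half-integers standing in for the rest of the deck. Summing over $z$ compares $g$ directly with every competitor.

\subsection{The shuffle, the strategy, and the main theorem}\label{sec:model}
Fix integers $n,m\ge1$. A shelf shuffler deals the cards $n,n-1,\ldots,1$, in that order, onto $m$ shelves. Each card goes to a uniformly random shelf, and a fair coin decides whether it is put on top of the pile there or underneath it. All choices are independent. Stacking the piles with shelf $1$ uppermost and shelf $m$ lowest produces a permutation $W=(W_1,\ldots,W_n)\in S_n$, listed from the top. We write $\mathbb P_{n,m}$ for its law and $\mathbb E_{n,m}$ for the corresponding expectation.

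The guess of a \emph{strategy} $A$ in round $k+1$ is a function of $H_k=(W_1,\ldots,W_k)$ and of a random seed $U$ independent of $W$. Let $\mathcal A_n$ be the set of all strategies, and let $C_A$ count the correct guesses of $A$.

A \emph{history} is a possible value $h=(w_1,\ldots,w_k)$ of $H_k$, where $0\le k<n$. Let $R$ be the set of cards not in $h$. Following~\cite{Luo}, put $w_0=0$ and $L=w_k$. For $k\ge1$, the \emph{direction} of $h$ is $\sgn(w_k-w_{k-1})$. The direction-tracking strategy $G$ begins with $G(\varnothing)=1$. For $k\ge1$, it takes $G(h)$ to be the card of $R$ nearest to $L$ on the side indicated by the direction. If that side is empty, it takes the nearest card of $R$ on the other side. Thus $g=G(h)$ always has the following two properties.
\begin{itemize}
\item[(G1)] No card of $R$ lies strictly between $L$ and $g$.
\item[(G2)] Either $k\ge1$ and $\sgn(g-L)$ is the direction of $h$, or all of $R$ lies on one side of $L$.
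\end{itemize}

\begin{theorem}[Luo]\label{thm:shelf}
Let $n,m\ge1$. For every history $h$ of length $k$ and positive probability, $G(h)$ maximizes $\mathbb P_{n,m}(W_{k+1}=c\mid H_k=h)$ over $c\in R$. Moreover,
\[
 \mathbb E_{n,m}C_G=\max_{A\in\mathcal A_n}\mathbb E_{n,m}C_A .
\]
\end{theorem}

\subsection{Earlier results and an outline of the proof}
Clay~\cite{Clay} proved the conjecture for one shelf. Kuba~\cite{Kuba} found the distribution of the score in that case, and Clay, Kuba, and Tripathi~\cite{CKT} treated one shelf with a biased coin. To our knowledge, the only earlier proof for all $m$ is Luo's.

That proof exchanges two consecutive elements of $R$ and computes the change in the number of valleys~\cite[Lemma 3.1]{Luo}. The computation distinguishes three locations of the pair relative to $L$. Each is split according to whether the two cards are neighbors in the deck, and the outcomes depend further on the following card and on the direction. The resulting inequalities are then chained along $R$.

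We keep Luo's general formulation, his initial value $0$, his plan of comparing decks term by term, and the standard passage from single rounds to the total score. The decks that we compare are in fact related by a succession of his exchanges. What is new is that we measure them all against one shorter sequence, $(h,z)$. This removes the exchange computation and the chaining, and the only case distinction left is (G2), which comes from the definition of the strategy. The tools are classical. Up-down signatures appear in Niven~\cite{Niven}, and describing a permutation by its first entry and the relative order of the others underlies Entringer's recurrence~\cite{Entringer}.

Section~\ref{sec:general} states the general theorem, and Sections~\ref{sec:insertion} and~\ref{sec:optimality} prove it without using any outside result. Section~\ref{sec:shelf} deduces Theorem~\ref{thm:shelf} from the law of the shuffle given in~\cite{DFH}, as Luo does. Section~\ref{sec:conclusion} comments on the reach of the method. The appendices recover Luo's ordering of the other candidates and, for completeness, derive the law of the shuffle.

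\section{The general theorem for valley weights}\label{sec:general}
We need to count valleys in sequences other than permutations. For a sequence $y=(y_1,\ldots,y_\ell)$ of distinct positive reals, set
\[
 v(y)=\#\{i:1<i<\ell,\ y_{i-1}>y_i<y_{i+1}\}.
\]
Valleys are never adjacent, so $v\le K:=\lfloor(n-1)/2\rfloor$ on $S_n$. Let $f:\{0,\ldots,K\}\to[0,\infty)$ be nonincreasing, with $Z=\sum_{w\in S_n}f(v(w))>0$, and let $W$ have the law
\[
 \mathbb P_f(W=w)=f(v(w))/Z .
\]
For a history $h$ of length $k$ and positive probability, write $p_h(c)=\mathbb P_f(W_{k+1}=c\mid H_k=h)$.

\begin{theorem}[Luo]\label{thm:general}
For every history $h$ of positive probability and every $c\in R$, we have $p_h(c)\le p_h(G(h))$. Moreover, $\mathbb E_fC_G=\max_{A\in\mathcal A_n}\mathbb E_fC_A$.
\end{theorem}

\section{Insertion comparisons after a fixed history}\label{sec:insertion}
The \emph{signature} $s(y)$ is the word formed by the signs of $y_i-y_{i-1}$ for $1\le i\le\ell$, where $y_0=0$. Its first letter is $+$, so $v(y)$ is the number of occurrences of ${-}{+}$ as consecutive letters of $s(y)$. \emph{Doubling a letter does not change this number, and inserting a letter cannot lower it.} Indeed, an insertion can break only the occurrence into which it falls, and both ${-}{-}{+}$ and ${-}{+}{+}$ contain a replacement.

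Fix a history $h$ with $R=\{r_1<\cdots<r_t\}$ and $t\ge2$, and let $g=G(h)$. For $1\le i<t$, define the \emph{separator}
\[
 x_i=\begin{cases} r_i+\frac12,& g>L,\\[2pt] r_{i+1}-\frac12,& g<L.\end{cases}
\]
Then $r_i<x_i<r_{i+1}$, and by (G1) \emph{no separator lies between $L$ and $g$}. Let $\mathcal O$ be the set of all orderings $z=(z_1,\ldots,z_{t-1})$ of the separators. We write $(h,z)$ and $(h,c,z)$ for concatenations. The first lemma shows that the one set $\mathcal O$ indexes the rest of the deck, whichever card comes next.

\begin{lemma}\label{lem:round}
For each $c\in R$, there is a bijection from $\mathcal O$ to the permutations $w\in S_n$ beginning with $(h,c)$ under which $v(w)=v(h,c,z)$.
\end{lemma}
\begin{proof}
Round each separator away from $c$: send $x_i$ to $r_i$ if $x_i<c$, and to $r_{i+1}$ if $x_i>c$. This is an increasing bijection from the separators onto $R\setminus\{c\}$ that keeps each on its own side of $c$. It therefore carries $\mathcal O$ bijectively to the orderings of $R\setminus\{c\}$ and preserves the signature of $(h,c,z)$.
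\end{proof}

\begin{lemma}\label{lem:insert}
For all $z\in\mathcal O$ and $c\in R$,
\[
 v(h,g,z)=v(h,z)\le v(h,c,z).
\]
\end{lemma}
\begin{proof}
Put $b=\sgn(z_1-L)$. Inserting $c$ into $(h,z)$ replaces the letter $b$ that follows $s(h)$ by the two letters
\begin{equation}\label{eq:letters}
 \sgn(c-L),\qquad \sgn(z_1-c).
\end{equation}
At least one of them is $b$, because $(c-L)+(z_1-c)=z_1-L$. So one letter has been inserted into the signature, and the inequality follows.

Now take $c=g$. The second letter in~\eqref{eq:letters} is $b$, since $z_1$ is not between $L$ and $g$. By (G2), either the first letter repeats the last letter of $s(h)$, or all of $R$ lies on one side of $L$. In the latter case $z_1\in(r_1,r_t)$ lies on that side too, and the first letter is $b$. Either way a letter has been doubled, and the equality follows.
\end{proof}

For example, let $n=5$ and $h=(4,2)$, so that $R=\{1,3,5\}$ and $g=1$. The separators are $\frac52$ and $\frac92$. The table lists the decks given by Lemma~\ref{lem:round}, with their valley counts in parentheses.
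\[
\begin{array}{c|c|ccc}
 z & v(h,z) & c=1 & c=3 & c=5\\ \hline
 (5/2,\,9/2) & 1 & 42135\ (1) & 42315\ (2) & 42513\ (2)\\
 (9/2,\,5/2) & 1 & 42153\ (1) & 42351\ (1) & 42531\ (1)
\end{array}
\]

\section{Conditional probabilities and optimality}\label{sec:optimality}
It remains to sum the comparison, first over $z$ and then over the rounds.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $h$ have length $k$ and positive probability. The first assertion is trivial if $|R|=1$. Otherwise, Lemma~\ref{lem:round} gives
\begin{equation}\label{eq:posterior}
 p_h(c)=\frac1{Z\,\mathbb P_f(H_k=h)}\sum_{z\in\mathcal O}f\bigl(v(h,c,z)\bigr),\qquad c\in R.
\end{equation}
By Lemma~\ref{lem:insert} and the monotonicity of $f$, every term is largest at $c=G(h)$. This proves the first assertion.

Let $A\in\mathcal A_n$ have seed $U$. Given $U$ and $H_k=h$, its guess in round $k+1$ is fixed, while $W_{k+1}$ still has law $p_h$ by independence. The guess is therefore correct with conditional probability at most $p_h(G(h))$. Taking expectations and summing over $k$ gives
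\[
 \mathbb E_fC_A\le\sum_{k=0}^{n-1}\mathbb E_f\,p_{H_k}\bigl(G(H_k)\bigr)=\mathbb E_fC_G.\qedhere
\]
\end{proof}

\section{Application to the shelf-shuffling conjecture}\label{sec:shelf}
The only fact needed about the machine is the following result of Diaconis, Fulman, and Holmes. Appendix~\ref{app:law} proves it from the description in Section~\ref{sec:model}.

\begin{proposition}[{\cite[Theorem 3.1 and Corollary 3.3]{DFH}}]\label{prop:law}
For all $n,m\ge1$ and $w\in S_n$, we have $\mathbb P_{n,m}(W=w)=q(v(w))$, where
\[
 q(v)=\frac{4^{v+1}}{2(2m)^n}\sum_{a=v}^{n-1-v}\binom{n+m-1-a}{n}\binom{n-1-2v}{a-v}.
\]
The function $q$ is nonincreasing on $\{0,\ldots,K\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shelf}]
Apply Theorem~\ref{thm:general} with $f=q$, for which $Z=1$.
\end{proof}

\section{Conclusions and remaining questions}\label{sec:conclusion}
Direction tracking is optimal because its guess can always be inserted without creating a valley. The ordering $z$ records exactly the relative order of $W_{k+2},\ldots,W_n$, and the comparison in~\eqref{eq:posterior} holds for each $z$ separately. Hence $G(h)$ would remain a most likely next card even for a player who was told that relative order in addition to $h$.

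The argument does not address the questions raised in~\cite[Section 6]{Luo} about the size of the optimal score, nor the question about a biased coin. With a biased coin, the probability of a deck depends on its descents as well as its valleys~\cite{Tripathi}. Doubling a $+$ and doubling a $-$ have different effects on the number of descents, so Lemma~\ref{lem:insert} alone no longer compares the weights.

\appendix
\section{The order of the other candidates}\label{app:order}
Luo~\cite[Proposition 4.1]{Luo} also ranks the cards on each side of $L$ and compares the two nearest cards on opposite sides. The latter comparison is part of Theorem~\ref{thm:general}. The former also follows from~\eqref{eq:letters}.

\begin{proposition}
Let $h$ have positive probability under $\mathbb P_f$. If $c,d\in R$ lie on the same side of $L$ and $c$ is nearer to $L$ than $d$ is, then $p_h(c)\ge p_h(d)$.
\end{proposition}
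\begin{proof}
Let $z\in\mathcal O$. If $z_1$ is not between $c$ and $d$, then $(h,c,z)$ and $(h,d,z)$ have the same signature. If it is, then $c$ is between $L$ and $z_1$, so both letters in~\eqref{eq:letters} equal $b$, and $v(h,c,z)=v(h,z)\le v(h,d,z)$. Now use~\eqref{eq:posterior}.
\end{proof}

\section{The law of the shelf shuffle}\label{app:law}
The count below is the one that~\cite{DFH} obtains from Stembridge's enriched $P$-partitions~\cite{Stembridge}, here read off from the coins. The convexity argument is also taken from~\cite{DFH}. Tripathi~\cite{Tripathi} gives another direct derivation of the formula.

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Of two cards on the same shelf, the smaller is dealt later, so its coin decides which of the two comes first. Fix $w\in S_n$, let $v=v(w)$, and condition on the coins. Call $i\in\{1,\ldots,n-1\}$ a \emph{break} if the coin of $\min(w_i,w_{i+1})$ would put $w_{i+1}$ before $w_i$ on a common shelf. If $a_i$ is the shelf of card $w_i$, then $W=w$ exactly when
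\[
 1\le a_1\le\cdots\le a_n\le m,\qquad a_i<a_{i+1}\ \text{at every break }i.
\]
Let $B$ be the number of breaks. Subtracting from each $a_i$ the number of breaks before $i$ turns these sequences into the weakly increasing sequences of length $n$ in $\{1,\ldots,m-B\}$. Their number is $\varphi(B)$, where $\varphi(a)=\binom{n+m-1-a}{n}$.

A card at a valley is the smaller member of two adjacent pairs, and its coin makes exactly one of them a break. The other $n-1-2v$ pairs are governed by distinct fair coins. Hence $B$ is distributed as $v+\mathrm{Bin}(n-1-2v,\frac12)$, and
\[
 \mathbb P_{n,m}(W=w)=m^{-n}\,\mathbb E\,\varphi\bigl(v+\mathrm{Bin}(n-1-2v,\tfrac12)\bigr)=q(v).
\]

Finally, let $0\le v<K$, and let $Y$ be distributed as $v+\mathrm{Bin}(n-3-2v,\frac12)$. The argument of $\varphi$ has the law of $Y$ plus an independent $\mathrm{Bin}(2,\frac12)$ variable in $q(v)$, and the law of $Y+1$ in $q(v+1)$. Two uses of Pascal's rule give
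\[
 q(v)-q(v+1)=\frac{\mathbb E\bigl[\varphi(Y)-2\varphi(Y+1)+\varphi(Y+2)\bigr]}{4m^n}
 =\frac1{4m^n}\,\mathbb E\binom{n+m-3-Y}{n-2}.
\]
This is nonnegative, since $Y\le n-3$.
\end{proof}

\end{document}
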